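\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Algebraic functions of least degree for quasipositive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION}

Fix $n\ge3$, and consider polynomials
\[
f(z,w)=f_0(z)w^n+f_1(z)w^{n-1}+\dots+f_n(z)\in\C[z,w]
\]
for which neither $f_0$ nor the discriminant $\delta_f(z)$, taken with respect to $w$, is identically zero. The zeros of $f_0$ are the \emph{poles} of $f$. Together with the zeros of $\delta_f$ they form the finite \emph{singular set} $B$. Over a counterclockwise simple closed curve $\gamma$ in $\C-B$, the roots of $f$ trace out a closed $n$-string braid $K_\gamma$. We say that $f$ \emph{carries} a braid $\beta\in B_n$ if $K_\gamma$ is the closure of $\beta$ for some $\gamma$ that encloses no pole. Rudolph \cite{Ru} proved that a braid is carried by some polynomial if and only if it is \emph{quasipositive}, that is, a product of \emph{bands} (conjugates of the generator $\sigma_1$). His polynomial depends on the braid, and his proof, which passes through the Riemann mapping theorem and Taylor approximation, gives no bound on its degree. How large does $f$ have to be?

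The number $k$ of bands is the exponent sum of the braid. For each $k\ge2$ there are infinitely many quasipositive closed $n$-string braids with exponent sum $k$. We call $f$ \emph{$k$-universal} if it carries all of them. We shall write down $k$-universal polynomials, and show that a polynomial of smaller degree cannot carry even one particular braid of exponent sum $k$. Rudolph states his theorem for polynomials without poles, and notes that poles outside $\gamma$ are harmless. The two settings turn out to have quite different answers, and we treat both. When there are no poles we take $f_0=1$ and put $\omega(f)=\max_{j\ge1}(\deg f_j)/j$. This is the \emph{order of growth} of the algebraic function: the least $\omega$ such that the roots are $O(|z|^\omega)$.

The closest earlier work known to us is that of Kharlamov and Kulikov \cite{KK}. Reproving a theorem of Orevkov \cite{Or} which extends Rudolph's to singular curves, they realize a given braid monodromy over a disk by a curve in a ruled surface, and their construction allows the degrees to be bounded. They also show that no bound in terms of the types of the factors exists if the disk has to be round. Bode \cite{Bo} bounds, in terms of a braid diagram, the degree of a curve whose link contains a given link as a sublink. In the other direction, the fractional Dehn twist coefficient of a product of $k$ bands can be as large as $k-1$ \cite{HK}, and this can be used to bound the order of growth from below. The recent classification of the factorizations of powers of the full twist by Li, Li and Sun \cite{LLS} complements our results, and enters only in the closing remarks. We know of no earlier determination of an optimal degree.

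In \S\ref{central} we define \emph{central disks}: disks in the $z$-sphere over whose boundary the braid is a power of the full twist. In \S\ref{universal} we show that $k$ suitable central disks make $f$ $k$-universal, and we construct examples. The mechanism is a geometric form of the conjugation invariance of the standard factorization of the full twist \cite[Lemma 1.2]{KK}.

In \S\ref{test} we prove the main step, which goes the other way: a polynomial which carries a sufficiently complicated product of $k$ bands must have $k$ disjoint central disks. The idea that a sufficiently complicated instance of an equation can only be solved for formal reasons goes back to Merzlyakov; see \cite{AF} for its general form. We need embedded disks and not merely identities in a group, so we argue directly with curves on the $z$-sphere. For this we use the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, much as Rips and Sela \cite{RS} use canonical representatives. In \S\ref{count} we count central disks, and obtain the following.

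\begin{theorem}
Let $n\ge3$ and $k\ge2$, and let $\ell$ be the least prime factor of $n$. There is a quasipositive braid $\beta_{n,k}\in B_n$ of exponent sum $k$ for which the following hold.
\begin{enumerate}
\item[(i)] Let $d,p\ge0$ be integers. If $d+p\ge k$, some $k$-universal polynomial has $\deg f_j\le p+dj$ for all $j$. If $d+p<k$, no polynomial obeying these bounds carries $\beta_{n,k}$. In particular, the least total degree of a $k$-universal polynomial is exactly $n+k-1$, and the least degree in $z$ is exactly $k$.
\item[(ii)] If $f$ has no poles and carries $\beta_{n,k}$, then
\[
\deg\delta_f\ge n(n-1)(k-1)+n-\frac n\ell
\qquad\text{and}\qquad
\omega(f)\ge k-1+\frac1n .
\]
Each bound is attained by a $k$-universal polynomial without poles.
\item[(iii)] If $f$ has no poles and carries $\beta_{n,k}$, then $\deg_z f>\frac n2(k-1)$. Some $k$-universal polynomial without poles has $\deg_z f<\frac{n^2}{2n-1}(k-1)+n-1$.
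\end{enumerate}
\end{theorem}

Parts (i) and (ii) are exact. Part (iii) is not: as $k\to\infty$ the ratio of its two bounds tends to $2n/(2n-1)$.

The extremal polynomials are easy to write down. For small $\e\ne0$, every quasipositive $n$-string braid with $k$ bands is carried by the single curve
\[
(z^{k-1}-1)(w^n-nz^{n-1}w)=\e,
\]
of degree $n+k-1$, and also by $(z^k-1)(w^n-nw)=\e$. Forbidding poles outside $\gamma$ raises the least degree in $z$ from $k$ to roughly $nk/2$. The polynomial $w^n-nw-z^m$ is $k$-universal if and only if $m>n(k-1)$. Thus the polynomial $w^3-3w+2z^m$, which serves as an example in \cite{Ru}, carries every quasipositive $3$-string braid with $k$ bands precisely when $m\ge3k-2$.

\section{BRAID MONODROMY AND CENTRAL DISKS}\label{central}

The \emph{full twist} $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ has exponent sum $n(n-1)$ and generates the center of $B_n$. The quotient $G=B_n/\langle\Delta^2\rangle$ is the group of those mapping classes of a sphere with $n+1$ punctures which fix the last puncture. Two bands with the same image in $G$ are equal, because they have the same exponent sum.

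Let $\Sph=\C\cup\{\infty\}$, $P=B\cup\{\infty\}$ and $\Sigma=\Sph-P$. Following the roots of $f$ along loops gives the braid monodromy $\pi_1(\Sigma)\to B_n$. We write $\rho:\pi_1(\Sigma)\to G$ for its reduction modulo the center. Let $b(U)$ and $c(U)$ be the numbers of zeros of $\delta_f$ and of $f_0$ in a set $U$, counted with multiplicity. The exponent sum $e(K_\gamma)$ is the winding number along $\gamma$ of $\prod_{i\ne j}(w_i-w_j)=\pm\delta_f/f_0^{2n-2}$. Hence, if $D$ is the bounded region enclosed by $\gamma$,
\begin{equation}\label{expsum}
e(K_\gamma)=b(D)-(2n-2)\,c(D).
\end{equation}

A \emph{simple branch point} is a simple zero of $\delta_f$ which is not a pole. The monodromy around it is a band.

\emph{The monodromy around a point of $P$ is never pseudo-Anosov.} To see this, expand the roots in Puiseux series at that point. If all the differences $w_i-w_j$ have the same order, the braid over a small circle is isotopic to a rigid rotation, and is periodic. Otherwise the roots fall into at least two tight clusters, not all of them single points, and circles around the nontrivial clusters form an invariant multicurve.

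By a \emph{disk} we shall mean a closed disk $U\subset\Sph$ whose boundary lies in $\Sigma$. It is \emph{central} if $\rho(\partial U)=1$, and \emph{full} if $\rho$ maps $\pi_1(U-P)$ onto $G$. A \emph{$k$-packing} for $f$ is a family of $k$ pairwise disjoint central disks, each containing a simple branch point.

The last disk of a packing comes for free. Suppose that $U_1,\dots,U_{k-1}$ form a $(k-1)$-packing, and that some simple branch point lies outside them. Join them by arcs in $\Sigma$ into a contractible set, and let $U_k$ be the complement of a thin open neighborhood of this set. Its boundary is a product of conjugates of the other boundaries, so $U_1,\dots,U_k$ is a $k$-packing.

Our examples are built from the \emph{model equation}
\begin{equation}\label{model}
u^n-nu=t .
\end{equation}
Its singular set consists of the simple branch points $t=-(n-1)\zeta$, where $\zeta^{n-1}=1$. They have modulus $n-1\ge2$. As $t$ runs radially from $0$ to $-(n-1)\zeta$, the roots $0$ and $n^{1/(n-1)}\zeta$ approach each other along the segment joining them. The monodromy group therefore contains the half-twists along the $n-1$ edges of a star, and these generate $B_n$. So any disk in the finite $t$-plane which contains all the branch points is full. Over a large circle the roots turn through the angle $2\pi/n$, and so the $n$th power of the braid over that circle is $\Delta^2$.

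\section{CENTRAL DISKS MAKE A POLYNOMIAL UNIVERSAL}\label{universal}

\begin{lemma}\label{push}
If $f$ has a $k$-packing one of whose disks is full, then $f$ is $k$-universal.
\end{lemma}

\begin{proof}
Let the disks be $U_1,\dots,U_k$, with $U_1$ full, and let $z_i\in U_i$ be simple branch points. Take a base point $*\in\Sigma$ outside the disks. Choose simple arcs $a_i$ from $*$ to $z_i$ which are disjoint except at $*$, leave $*$ in counterclockwise order, and meet $P$ only at their ends. Arrange that $a_i$ crosses $\partial U_i$ once and misses the other disks. The loop which follows $a_i$ and encircles $z_i$ has as its monodromy a band $y_i$. The boundary $\gamma$ of a thin neighborhood of $\bigcup a_i$ encloses no pole, and $K_\gamma$ is the closure of $y_1\cdots y_k$.

We claim that, for any $i\ge2$ and $g\in G$, the disks and arcs can be changed so that $y_i$ becomes $gy_ig^{-1}$, the other $y_j$ are unchanged, and all the hypotheses persist. This suffices. Given bands $x_1,\dots,x_k$, conjugate them simultaneously so that $x_1=y_1$, and then adjust $y_2,\dots,y_k$ in turn.

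Let $W=\Sigma\cup U_i$. Since $U_i$ is central, there is a homomorphism $\rho_i:\pi_1(W,*)\to G$ which agrees with $\rho$ on loops avoiding the interior of $U_i$. It is onto, because $U_1$ is full. Choose $\lambda$ with $\rho_i(\lambda)=g$, and let $a'$ be the part of $a_i$ outside $U_i$. Drag $U_i$ around a loop in $W-\{*\}$ which is homotopic in $W$ to $(a')^{-1}\lambda a'$, and return it pointwise to its original position. By isotopy extension we get a compactly supported isotopy of $W$, fixed near $*$, which ends in a homeomorphism $\varphi$. This homeomorphism is the identity on $U_i$, it extends to $\Sph$ fixing $P$ pointwise, and $\varphi(a')$ is homotopic to $\lambda a'$ in $W$.

Replace all the disks and arcs by their images under $\varphi$. A based loop outside $U_i$ is sent to a loop outside $U_i$ which is homotopic to it in $W$, so its image under $\rho$ does not change. Hence the disks remain central, the first remains full, and $y_j$ is unchanged for $j\ne i$. The loop $\varphi(a')(a')^{-1}$ has monodromy $\rho_i(\lambda)=g$, so $y_i$ is conjugated by $g$.
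\end{proof}

\begin{example}\label{ex1}
Let $d+p=k$. Choose polynomials $g(z)$ and $q(z)$, of degrees $p$ and $d$, such that $gq$ has $k$ distinct roots, and put
\[
f=g\cdot(w^n-nq^{n-1}w)-\e .
\]
Then $\deg f_j\le p+dj$. In the variables $u=w/q$ and $t=\e/(gq^n)$, the equation $f=0$ becomes \eqref{model}. For small $\e\neq0$ the set $\{z\in\C:|gq^n|\le|\e|\}$ consists of $k$ disjoint disks, one about each root of $gq$. The function $t$ maps each of them onto $\{|t|\ge1\}\cup\{\infty\}$ as a covering branched at most over $\infty$.

Over the boundary of such a disk the $u$-braid is trivial, because \eqref{model} has no singular point in $|t|\le1$. Multiplication by $q$ adds either one full twist or none, so the disk is central. A disk in $1<|t|<\infty$ containing the branch points of \eqref{model} lifts homeomorphically into it, so it is full and contains simple branch points. By Lemma~\ref{push}, $f$ is $k$-universal. The two curves displayed in the introduction are the cases $(g,q)=(z^{k-1}-1,z)$ and $(g,q)=(z^k-1,1)$.
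\end{example}

\begin{example}\label{ex2}
Let $f=w^n-nw-z^m$, with $m>n(k-1)$. Choose a ray from $0$ in the $t$-plane which misses the branch points of \eqref{model}. Its preimage under $t=z^m$ cuts the $z$-plane into $m$ sectors, each containing $n-1$ simple branch points. Take $n$ consecutive sectors, and truncate their union by a very small and a very large circle. The result is a full disk. Its boundary maps to a loop homotopic to $n$ times a large circle, so it is central. Shrinking slightly, we get $k-1$ disjoint such disks, with at least one sector left over. By \S\ref{central} they extend to a $k$-packing, so $f$ is $k$-universal. For $m=n(k-1)+1$ we have $\omega(f)=k-1+1/n$.
\end{example}

Further examples come from smoothing singular curves.

\begin{lemma}\label{smooth}
Let $f_*$ be monic of degree $n$ in $w$. Suppose that the curve $f_*=0$ has ordinary $n$-fold points over $k-1\geq1$ distinct values $z_1,\dots,z_{k-1}$ of $z$, and that $\delta_{f_*}$ has some other zero. Then $f_*+az+bw+c$ is $k$-universal for suitable constants $a,b,c$.
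\end{lemma}

\begin{proof}
Near $z_i$ the roots are $n$ holomorphic functions with a common value and distinct derivatives. So a small disk $U_i$ about $z_i$ has boundary braid $\Delta^2$. Choose these disks disjoint from each other and from a small disk $U'$ about another zero of the discriminant. For all small $a,b,c$ the $U_i$ remain central, and each of the $k$ disks still contains a zero of the discriminant.

Translate so that the first multiple point is the origin. Then $f_*$ is $w^n$ plus a combination of monomials $z^iw^j$ with $i\ge1$ and $i+j\ge n$. Fix a small $\alpha\ne0$, and substitute $z=\eta^nt/\alpha$ and $w=\eta u$. As $\eta\to0$,
\[
\eta^{-n}\bigl(f_*-\alpha z-n\eta^{n-1}w\bigr)\longrightarrow u^n-nu-t .
\]
Finitely many loops in the $t$-plane have braids generating $B_n$. For small $\eta$ they correspond to loops in $U_1$ with the same braids. Thus $U_1$ is full for some arbitrarily small $(a,b,c)$, and it stays full under further small changes.

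Finally, for fixed $a$ and almost all $(b,c)$ the discriminant has only simple zeros. Indeed, for each $z$ the graph of $f_*(z,\cdot)$ has only finitely many bitangents and inflectional tangents. So the pairs $(b,c)$ for which some fibre has two double roots or a triple root lie on an algebraic curve. Also, for each $b$ the curve $f_*+az+bw+c=0$ is smooth for all but finitely many $c$. With such a choice $U_1,\dots,U_{k-1}$ extend to a $k$-packing, and Lemma~\ref{push} applies.
\end{proof}

\begin{example}\label{ex3}
Let $q=(z-2)(z-3)\cdots(z-k)$ and $u=w/q$, and put
\[
f_*=(w^\ell-zq^\ell)^{n/\ell}-q^n=q^n\bigl((u^\ell-z)^{n/\ell}-1\bigr).
\]
The last factor has $n$ distinct roots $u$ when $|z|\ne1$, and has a multiple root when $z=-1$. So there is an ordinary $n$-fold point over each root of $q$, and Lemma~\ref{smooth} gives a $k$-universal polynomial $f=f_*+az+bw+c$.

We compute $\deg\delta_f$. The roots of $f$ satisfy
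\[
(u^\ell-z)^{n/\ell}-1=-(az+bqu+c)/q^n .
\]
As $z\to\infty$ we have $u=O(|z|^{1/\ell})$, since otherwise the term $u^n$ would dominate. The right side then tends to $0$, so $|u^\ell-z|\to1$ and $|u|\sim|z|^{1/\ell}$. At each root, therefore,
\[
\partial f/\partial w=nq^{n-1}u^{\ell-1}(u^\ell-z)^{n/\ell-1}+b
\]
has exact order $|z|^{(n-1)(k-1)+1-1/\ell}$. Multiplying over the $n$ roots gives
\[
\deg\delta_f=n(n-1)(k-1)+n-n/\ell .
\]
\end{example}

\begin{example}\label{ex4}
Let $r=k-1$ and $s=\lceil(n-1)r/(2n-1)\rceil$, so that $1\le s\le r$. Put $x=z^sw+1$ and $y=w+z^{r-s}$. Then $x-z^sy=1-z^r$, and the polynomial
\[
f_*=y^n+(1-z^r)x^{n-1}=y^n-z^sx^{n-1}y+x^n
\]
is monic in $w$. The polynomial $\tau^n-z^s\tau+1$ has a multiple root $\tau$ for some values of $z$, and all of these satisfy $|z|^s=n(n-1)^{-(n-1)/n}>1$.

Over an $r$th root of unity the curves $x=0$ and $y=0$ cross transversely. So $x,y$ are local coordinates there, and $f_*$ has an ordinary $n$-fold point. For other nonzero values of $z$, the quotient $\tau=y/x$ is a M\"obius function of $w$. Its value $z^{-s}$ at $w=\infty$ is not a root of $\tau^n-z^s\tau+1$. Hence $\delta_{f_*}$ has a zero with $|z|>1$. Lemma~\ref{smooth} gives a $k$-universal polynomial without poles whose degree in $z$ is at most
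\[
\max\{n(r-s),\ r+(n-1)s\}=r+(n-1)s<\frac{n^2}{2n-1}\,r+n-1 .
\]
\end{example}

\section{A BRAID WHICH FORCES CENTRAL DISKS}\label{test}

This section is devoted to the proof of the following lemma.

\begin{lemma}\label{key}
Given $n\ge3$, $k\ge2$ and $N$, there is a quasipositive braid $\beta\in B_n$ of exponent sum $k$ such that every polynomial which carries $\beta$, and whose singular set has at most $N$ points, has a $k$-packing.
\end{lemma}

Put $v=2k+N+1$ and $M=7v$. We shall arrange that $\beta$ leaves $kM$ pairs of marks on the curve $\gamma$. Most of the pairs will be joined up by simple closed curves, and some of these curves will bound central disks.

\medskip
\emph{Axes and small sets.} The group $G$ acts on the curve graph $\mathcal C$ of the $(n+1)$-punctured sphere, which for $n=3$ is the Farey graph. This graph is Gromov hyperbolic, and the loxodromic elements are the pseudo-Anosov ones \cite{MM}. The action is cobounded, non-elementary and acylindrical (\cite{Bow}; for $n=3$ see \cite[Proposition 5.2]{Os}). A finite normal subgroup of $G$ commutes with a power of every Dehn twist, so it fixes every vertex of $\mathcal C$, and is therefore trivial.

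By a lemma of Hull \cite[Lemma 5.6]{Hu}, a group with such an action and with no nontrivial finite normal subgroup contains any prescribed number of loxodromic elements with the following two properties. No nonzero power of one is conjugate to a power of another; and each generates the maximal virtually cyclic subgroup containing it. Choose $kM$ such elements $h_{ij}$, for $1\le i\le k$ and $1\le j\le M$.

Let $A_{ij}$ be the orbit of a fixed vertex under $\langle h_{ij}\rangle$. A translate $gA_{ij}$ is an \emph{axis of type $(i,j)$}, and its stabilizer is $g\langle h_{ij}\rangle g^{-1}$. Consequently:
\begin{enumerate}
\item[(A)] No band fixes an axis, and no nontrivial element of $G$ fixes two axes of different types.
\end{enumerate}

A reducible element of $G$ preserves a multicurve, and there are only finitely many conjugacy classes of periodic elements. So there is a constant $R$ such that every element which is not pseudo-Anosov preserves a nonempty set of vertices of diameter at most $R$. Call the nonempty vertex sets of diameter at most $R$ \emph{small}. Fix a small set $o$ preserved by $\sigma_1$. Let $\Y$ be the $G$-set consisting of all axes and all small sets.

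\medskip
\emph{Standard paths.} Let $\pi_Y$ denote closest-point projection to $Y\in\Y$, and put $d^\pi_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$ for $X,Z\ne Y$. The members of $\Y$ are uniformly quasiconvex, and the projection of one member to another has uniformly bounded diameter. The latter is clear when either member is small. For two axes it is a standard consequence of acylindricity and of the choice of the $h_{ij}$; see the proof of \cite[Theorem 6.8]{DGO}.

It follows in the usual way that the remaining projection axioms hold: for some $\theta_0$, the inequality $d^\pi_Y(X,Z)>\theta_0$ implies $d^\pi_X(Y,Z)\le\theta_0$, and for given $X,Z$ it holds for only finitely many $Y$. Indeed, if $d^\pi_Y(X,Z)$ is large, then every geodesic from $X$ to $Z$ has a long subsegment near $Y$. Applied to a geodesic from a point of $Z$ to its projection on $X$, this shows that $\pi_X(Z)$ is near $\pi_X(Y)$. Finiteness holds because two members of $\Y$ cannot both be near the same long segment.

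Under these hypotheses \cite[Theorem 4.1]{BBFS} provides a constant $\theta$ and $G$-invariant functions $d_Y$, at uniformly bounded distance from $d^\pi_Y$, with the following properties. They are symmetric and satisfy the triangle inequality. We have $d_Y(X,X)\le\theta$, and for given $X,Z$ only finitely many $Y$ have $d_Y(X,Z)>\theta$. Finally, there is the exact identity
\begin{equation}\label{exact}
d_Y(X,Z)>\theta\quad\Longrightarrow\quad d_Z(X,W)=d_Z(Y,W)\ \text{ for all }W\ne Z .
\end{equation}
For a constant $K>2\theta$, let $S(X,Z)$ be the set of $Y\ne X,Z$ with $d_Y(X,Z)>K$. Declare that $Y$ precedes $Y'$ in it if $d_Y(X,Y')>\theta$. By \cite[Lemma 2.2, Proposition 2.3, Corollary 2.5 and Lemma 3.6]{BBFS}:
\begin{enumerate}
\item[(S1)] $S(X,Z)$ is a finite sequence, depending equivariantly on $(X,Z)$, and $S(Z,X)$ is its reverse.
\item[(S2)] If $Y$ is a term of $S(X,Z)$, then $S(X,Z)$ is the concatenation of $S(X,Y)$, $Y$ and $S(Y,Z)$.
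\item[(S3)] For any $Y$, all but at most two terms of $S(X,Z)$ occur in $S(X,Y)$ or in $S(Y,Z)$.
\end{enumerate}
Put $A_{i,0}=A_{i,M+1}=o$. Fix $K$ so large that no small set is ever a term, and that the finitely many sequences $S(A_{ij},A_{i,j+1})$, $0\le j\le M$, are empty.

We need one consequence of (S1)--(S3). Label the corners of a triangle by small sets $X,Y,Z$, and mark the terms of $S(X,Y)$, $S(Y,Z)$ and $S(Z,X)$ as points, in order, along the three sides.
\begin{enumerate}
\item[(T)] All but at most six of the marks can be joined in pairs by disjoint arcs across the triangle, each arc joining two occurrences of the same axis.
\end{enumerate}
If some $W$ occurs on all three sides, then by (S2) we can join the two copies of $S(X,W)$ by nested arcs around the corner $X$, and likewise at $Y$ and $Z$. Only three marks are left over. Otherwise, by (S2), the terms common to $S(X,Y)$ and $S(X,Z)$ form an initial segment of both, and we join them around the corner $X$. Do the same at the other corners. The two segments used on each side are disjoint, and by (S3) they omit at most two of its marks. This proves (T).

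\medskip
\emph{The braid.} Choose an integer $a$ so large that
\[
d_{A_{ij}}\bigl(A_{i,j-1},\,h_{ij}^aA_{i,j+1}\bigr)>K\qquad(1\le i\le k,\ 1\le j\le M).
\]
This is possible because $h_{ij}$ translates along $A_{ij}$. Let $g_i\in B_n$ be a lift of $h_{i1}^a\cdots h_{iM}^a$, and put
\[
x_i=g_i\sigma_1g_i^{-1},\qquad \beta_i=x_1\cdots x_i,\qquad\beta_0=1,\qquad \beta=\beta_k .
\]
Let $Y_{ij}=h_{i1}^a\cdots h_{i,j-1}^aA_{ij}$ for $0\le j\le M+1$, so that $Y_{i0}=o$ and $Y_{i,M+1}=g_io$. We claim that
\begin{equation}\label{path}
S(o,g_io)=(Y_{i1},\dots,Y_{iM}).
\end{equation}
Drop the index $i$. The pair $(Y_j,Y_{j+1})$ is a translate of $(A_j,A_{j+1})$, so $S(Y_j,Y_{j+1})$ is empty. The triple $(Y_{j-1},Y_j,Y_{j+1})$ is a translate of $(A_{j-1},A_j,h_j^aA_{j+1})$, so $d_{Y_j}(Y_{j-1},Y_{j+1})>K$. By \eqref{exact} and induction on $j$, we get $d_{Y_j}(Y_0,Y_{j+1})>K$. Then (S2) shows that $S(Y_0,Y_{j+1})$ is $S(Y_0,Y_j)$ followed by $Y_j$, which proves \eqref{path}.

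\medskip
\emph{Marks and leaves.} Now let $f$ have at most $N$ points in its singular set. Suppose that $K_\gamma$ is the closure of $\beta$, and that the region $D$ enclosed by $\gamma$ contains no pole. Let $E\to\Sigma$ be the covering space with fibre $\Y$ associated with $\rho$. Over a simply connected set, the sections of $E$ are identified with the elements of $\Y$, uniquely up to the action of $G$. So it makes sense to speak of the type of a section, and of the sequence $S(X,Z)$ determined by two sections.

Cut $\gamma$ open at a point. Trivialize $E$ over the resulting arc in such a way that $Y$ at the initial end is glued to $\beta Y$ at the terminal end. Divide the arc into $2k$ consecutive edges $e_1^+,e_1^-,\dots,e_k^+,e_k^-$, and let $v_i$ be the vertex between $e_i^+$ and $e_i^-$. Label the initial vertex of $e_i^+$ by $\beta_{i-1}o$, and label $v_i$ by
\[
\beta_{i-1}g_io=\beta_{i-1}g_i\sigma_1o=\beta_ig_io .
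\]
The terminal vertex of $e_i^-$ then has the label $\beta_io$; for $i=k$ this agrees with the gluing. Each label defines a section of $E$ near its vertex.

The monodromy around a point of $P$ is not pseudo-Anosov, so it fixes a small set. Hence $E$ has a section, with small values, over a punctured neighborhood of that point. Choose one, and use it as the label of the point.

Extend the subdivision of $\gamma$ to a triangulation of $\Sph$ whose vertices are the $2k$ vertices on $\gamma$ and the points of $P$. There are at most $v$ vertices, and so fewer than $2v$ triangles. On each edge, continue the labels of the two ends along the edge, and mark in order the terms of the sequence $S$ which they determine. Each mark is thus a point of $\Sigma$ together with a point of $E$ over it. By \eqref{path}, the marks on $\gamma$ are
\[
\beta_{i-1}Y_{i1},\dots,\beta_{i-1}Y_{iM}\ \text{ on }e_i^+,
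\qquad
\beta_iY_{iM},\dots,\beta_iY_{i1}\ \text{ on }e_i^- .
\]
In particular each type occurs on $\gamma$ exactly twice.

The covering $E$ is trivial over each triangle with its corners removed, so we may join the marks in each triangle as in (T). The marks and arcs together form a compact subset of $\Sigma$, whose components we call \emph{leaves}. Each leaf is a simple closed curve, an arc or a point, and it carries a section of $E$ of constant type. A leaf which is not closed accounts for two of the unjoined marks of the triangles. Since there are fewer than $12v$ of these, fewer than $6v$ leaves fail to be closed.

\medskip
\emph{The disks.} Fix $i$. The marks on $e_i^+$ have distinct types, so they lie on $M=7v$ distinct leaves. At least $v$ of these are closed. A closed leaf crosses $\gamma$ an even number of times. So the closed leaf of type $(i,j)$ through a mark on $e_i^+$ crosses $\gamma$ exactly at the two marks of that type. Call it $C_{ij}$, and let $U_{ij}$ be the disk it bounds which contains $v_i$. Then $U_{ij}\cap\gamma$ is the subarc of $e_i^+\cup e_i^-$ between the two marks.

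Distinct leaves are disjoint. These subarcs are nested for fixed $i$, and are disjoint for different $i$. It follows that the disks $U_{ij}$ are likewise nested for fixed $i$ and disjoint for different $i$.

For fixed $i$, consecutive curves $C_{ij}$ cut out at least $v-1>N+1$ annuli. One of these, bounded say by $C_{ij}$ and $C_{ij'}$, contains no point of $P$. The sections on its two boundary curves extend over it. So $\rho(C_{ij})$ fixes two axes of different types, and is trivial by (A). Thus $U_i=U_{ij}$ is central, and we have found disjoint central disks $U_1,\dots,U_k$.

Suppose that the half-disk $U_i\cap D$ contained no point of $B$. Then the section along $C_{ij}\cap D$ would extend over it. The two marks of type $(i,j)$ would therefore agree in our trivialization along $\gamma$, that is, $\beta_{i-1}Y_{ij}=\beta_iY_{ij}$. The band $x_i$ would fix the axis $Y_{ij}$, contrary to (A). So each of the $k$ disjoint sets $U_i\cap D$ contains a zero of $\delta_f$. By \eqref{expsum} we have $b(D)=k$, so these zeros are simple. Hence $U_1,\dots,U_k$ is a $k$-packing, and Lemma~\ref{key} is proved.\qed

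\section{COUNTING CENTRAL DISKS}\label{count}

The discriminant is homogeneous of degree $2n-2$ in the coefficients $f_j$. It is also weighted homogeneous of weight $n(n-1)$, when $f_j$ is given weight $j$. So if $\deg f_j\le p+dj$ for all $j$, then
\begin{equation}\label{degree}
\deg\delta_f\le(2n-2)p+n(n-1)d .
\end{equation}

\begin{lemma}\label{linear}
If $\deg f_j\le p+dj$ for all $j$, where $d,p\ge0$ are integers, and $f$ has a $k$-packing, then $k\le d+p$.
\end{lemma}

\begin{proof}
Extend the counting functions $b$ and $c$ to $\Sph$ by giving $\infty$ nonnegative multiplicities, chosen so that $b(\Sph)=(2n-2)p+n(n-1)d$ and $c(\Sph)=p$. Define an additive function of sets by
\[
j(U)=\frac{b(U)-(2n-2)c(U)}{n(n-1)} ,
\]
so that $j(\Sph)=d$. Applying \eqref{expsum} to $U$ or to its complement, we see that $j(U)$ is an integer whenever $U$ is a central disk.

Let $U_1,\dots,U_k$ be the packing, and let $U_0$ be the rest of the sphere. Then $j(U_0)$ is an integer too. For each of these $k+1$ sets, $c\ge0$ and $2c+nj=b/(n-1)\ge0$. The last inequality is strict for $U_1,\dots,U_k$. It follows that $c+j\ge0$ for $U_0$, and that $c+j\ge1$ for the others. (This is clear if $j\ge0$; and if $j<0$, then $c+j\ge c+nj/2$.) Adding up gives $p+d\ge k$.
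\end{proof}

\begin{lemma}\label{branch}
If $f$ has no poles and has a $k$-packing, then
\[
\deg\delta_f\ge n(n-1)(k-1)+n-n/\ell .
\]
\end{lemma}

\begin{proof}
By \eqref{expsum}, each disk of the packing which misses $\infty$ contains at least $n(n-1)$ zeros of $\delta_f$. If all $k$ disks miss $\infty$ we are done, so suppose that $\infty\in U_k$. The braid over the boundary of the complement of $U_k$ is $\Delta^{2J}$ for some $J$. That complement contains $Jn(n-1)$ zeros, so $J\ge k-1$. Let $e\ge1$ be the number of zeros in $U_k$. We must show that $e\ge n-n/\ell$.

Regard the roots of $f$ as Puiseux series at $\infty$. The monodromy at $\infty$ permutes them, and we speak of its \emph{orbits}. For roots $w,w'$ put
\[
\mu(w,w')=\deg(w-w')-J,
\]
with $\mu(w,w)=-\infty$. This function is invariant under the monodromy, and satisfies the ultrametric inequality $\mu(w,w'')\le\max\{\mu(w,w'),\mu(w',w'')\}$. Moreover
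\begin{equation}\label{total}
\sum_{w\ne w'}\mu(w,w')=\deg\delta_f-Jn(n-1)=e>0 .
\end{equation}

Let $A\subset U_k$ be the annulus between $\partial U_k$ and a very large circle. Add to $f$ a constant which makes the curve smooth, and which is too small to affect the braids over $\partial A$ or the number of zeros of the discriminant in $A$. The part of the curve over $A$ has $n$ boundary circles over $\partial U_k$. Cap them off with disks, and call the resulting surface $F$. By the Riemann--Hurwitz formula $\chi(F)=n-e$, so we have to prove that $\chi(F)\le n/\ell$.

The boundary circles of $F$ correspond to the orbits, and every component of $F$ has boundary. Let $T$ and $T'$ be the sets of roots belonging to two different components. The product of the differences between the sheets of the one component and those of the other is holomorphic and nowhere zero on $A$. Its winding number on the inner boundary is $J|T||T'|$. Comparing this with its winding number on the outer boundary, we find
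\begin{equation}\label{link}
\sum_{w\in T,\ w'\in T'}\mu(w,w')=0 .
\end{equation}

Let $a$ be the number of components of $F$ which are disks. Then $\chi(F)\le a$, so we may assume that $a\ge2$. The roots belonging to these components form single orbits $O_1,\dots,O_a$. Put $\mu(w,O_i)=\min_{w'\in O_i}\mu(w,w')$, which depends only on the orbit of $w$. For $w\notin O_i$ the ultrametric inequality gives
\[
\sum_{w'\in O_i}\mu(w,w')=\phi_i\bigl(\mu(w,O_i)\bigr),
\qquad\text{where}\quad
\phi_i(x)=\sum_{w'\in O_i}\max\{x,\mu(w_0,w')\}.
\]
Here $w_0$ is any element of $O_i$; the choice is immaterial, since $O_i$ is an orbit. The function $\phi_i$ is an increasing bijection of $\mathbb R$, and so has a unique zero $r_i$. For $j\neq i$, equation \eqref{link} shows that $\mu(w,O_i)=r_i$ for all $w\in O_j$. The least value of $\mu$ on $O_i\times O_j$ is therefore both $r_i$ and $r_j$. So all the $r_i$ have a common value $r$. By the ultrametric inequality, the condition $\mu(w,O_i)\le r$ is independent of $i$, while the condition $\mu(w,O_i)<r$ holds for at most one $i$.

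Suppose first that some root $w_*$ has $\mu(w_*,O_i)>r$ for all $i$. It belongs to a component $F'$ which is not a disk. Its contribution to the sum \eqref{link} for $F'$ and $O_i$ is positive. Hence, for each $i$, some root of $F'$ has $\mu(\cdot,O_i)<r$. These $a$ roots and $w_*$ lie in $a+1$ different orbits. So $F'$ has at least $a+1$ boundary circles, and $\chi(F')\le1-a$. Thus $\chi(F)\le1\le n/\ell$.

Otherwise every root has $\mu(\cdot,O_i)\le r$ for all $i$. The relation $\mu\le r$ is an equivalence relation on the roots, with $m$ classes, say. Every class meets every $O_i$, so $am\le n$. The monodromy permutes the classes transitively, so $m$ divides $n$. If $m$ were $1$, we would have $0=\phi_1(r)=|O_1|r$, and so $\mu\le0$ identically, contrary to \eqref{total}. Hence $m\ge\ell$, and $\chi(F)\le a\le n/\ell$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\beta_{n,k}$ be the braid given by Lemma~\ref{key} for $N=n^2k$.

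(i) If $d+p\ge k$, decrease $d$ and $p$ until their sum is $k$, and use Example~\ref{ex1}. Suppose that $d+p<k$ and $\deg f_j\le p+dj$ for all $j$. By \eqref{degree} the singular set has at most $(2n-1)p+n(n-1)d\le N$ points. If $f$ carried $\beta_{n,k}$ it would have a $k$-packing, contrary to Lemma~\ref{linear}. For the last assertion, note that total degree at most $m$ is the case $(d,p)=(1,m-n)$, and degree at most $m$ in $z$ is the case $(d,p)=(0,m)$.

(ii) and (iii). Let $f$ have no poles and carry $\beta_{n,k}$. The bound on $\deg\delta_f$ is clear if $\deg\delta_f>N$, and otherwise it follows from Lemmas~\ref{key} and~\ref{branch}. In particular $\deg\delta_f>n(n-1)(k-1)$. By the two homogeneities of the discriminant,
\[
\deg\delta_f\le n(n-1)\,\omega(f)\qquad\text{and}\qquad\deg\delta_f\le(2n-2)\deg_zf .
\]
So $\deg_zf>n(k-1)/2$ and $\omega(f)>k-1$. Since $\omega(f)$ is a fraction with denominator at most $n$, it is at least $k-1+1/n$. The required $k$-universal polynomials are those of Examples~\ref{ex3}, \ref{ex2} and~\ref{ex4}.
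\end{proof}

The assertion in the introduction about $w^n-nw-z^m$ follows from Example~\ref{ex2} and part (ii), since this polynomial has order of growth $m/n$.

\begin{remarks}
(1) When $d+p\ge k$, a general polynomial with $\deg f_j\le p+dj$ is $k$-universal. Indeed, the hypothesis of Lemma~\ref{push} survives small perturbations of Example~\ref{ex1}. And over a Zariski open set of such polynomials, which is connected, the singular set and the monodromy vary by isotopy.

(2) Lemmas~\ref{push} and~\ref{key} are converse to each other except for the requirement that one disk be full. The preprint \cite[Theorem 18.1]{LLS} asserts, among other things, that all factorizations of $\Delta^{2j}$ ($j\ge1$) into bands are Hurwitz equivalent. The factors of any such factorization then generate $B_n$. Granting this, a central disk in $\C$ which contains no poles, and whose singular points form a nonempty set of simple branch points, is automatically full. We then get an exact criterion: \emph{for $k\ge2$, a polynomial without poles whose discriminant has only simple zeros is $k$-universal if and only if it has a $k$-packing.} The Theorem does not depend on \cite{LLS}.

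(3) The cases left out of the Theorem are degenerate. If $n=2$ or $k\le1$, there is only one quasipositive closed $n$-string braid of exponent sum $k$.

(4) Two things are left undone. We have not determined the exact least degree in $z$ of a $k$-universal polynomial without poles, beyond the bounds in (iii). And we have not computed the elements and constants chosen in \S\ref{test}, so we give no explicit word for $\beta_{n,k}$.
\end{remarks}

\end{document}
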